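\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Monotonicity on heat spheres via $\cL$-geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ni's monotonicity theorem for the `heat spheres' and `heat balls' of a Ricci flow, including the equality case and the evaluation on shrinking solitons. The integral over a heat sphere is identified with the reduced volume that the $\cL$-geodesics lose while they are outside it. Monotonicity follows because the heat balls are nested. The argument needs no mean value formula and no divergence theorem, and it also applies to heat spheres which meet the cut locus.
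\end{abstract}

\maketitle

\section{Introduction}

Mean value formulae for the heat equation are taken over level sets of the heat kernel. Fix a point $(x_0,t_0)$, write $\tau=t_0-t$, and let $E_r$ be the `heat ball' on which $(4\pi\tau)^{-n/2}e^{-|y-x_0|^2/4\tau}\ge r^{-n}$. Watson \cite{W} showed that a solution $w$ of the heat equation on $\mathbb R^n$ satisfies
\[
w(x_0,t_0)=\frac1{r^n}\int_{E_r}w\,\frac{|y-x_0|^2}{4\tau^2}\,dy\,d\tau .
\]
Formulae over the `heat sphere' $\partial E_r$ are due to Fulks \cite{Fu} and, for variable coefficients, to Fabes and Garofalo \cite{FG}.

Ecker \cite{E} carried heat balls over to the mean curvature flow. Ecker, Knopf, Ni and Topping \cite{EKNT} did the same for general evolving metrics, and used Perelman's reduced distance \cite{P} to obtain a local monotone quantity for the Ricci flow. Ni \cite{N} then found a finer quantity, defined on heat spheres. The purpose of this article is to give a simpler proof of his main result, \cite[Theorem 1.1]{N}.

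Let $g$ solve $\partial_\tau g=2\Ric$ on $M^n\times[0,T)$. The manifold need not be complete. The `reduced distance' and the `sub-heat kernel' are
\[
\ell(y,\bar\tau)=\frac1{2\sqrt{\bar\tau}}\inf_\gamma\int_0^{\bar\tau}\sqrt\tau\,(R+|\gamma'|^2)\,d\tau,
\qquad
\hat K=\frac{e^{-\ell}}{(4\pi\tau)^{n/2}},
\]
where $\gamma$ runs over the paths from $x_0$ to $y$. The `reduced volume' is $\theta(\tau)=\int_M\hat K\,d\mu$. Put $\hat E_r=\{\hat K\ge r^{-n}\}$ and $\hat E_0=\emptyset$, and let
\[
\cQ=|\nabla\log\hat K|^2-(\log\hat K)_\tau
\]
be the expression of Li and Yau \cite{LY}. For $0\le a<r$, Ni's quantities are
\begin{equation}\label{def}
\hat J(r)=\frac1{r^n}\int_{\partial\hat E_r}\frac{\cQ}{|\tilde\nabla\log\hat K|}\,d\tilde A,
\qquad
\hat I(a,r)=\frac1{r^n-a^n}\int_{\hat E_r\setminus\hat E_a}\cQ\,d\mu\,d\tau .
\end{equation}
Here $\tilde\nabla$ and $d\tilde A$ refer to the metric $\tilde g=g+d\tau^2$. The integrals are the limits, as $\e\to0$, of the integrals over $\{\tau>\e\}$. We prove that these limits exist; they agree with the Lebesgue integrals whenever the latter are defined.

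The radii are at most $r_0$, where $\hat E_{r_0}$ lies in the domain of the reduced geometry. Precisely, we assume:
\begin{itemize}
\item[(H)] $\hat E_{r_0}\cap\{\tau\ge\e\}$ is a compact subset of $M\times(0,T)$ for each $\e>0$. In a neighborhood of $\hat E_{r_0}$, the function $\ell$ is locally Lipschitz and the $\cL$-cut locus has measure zero.
\end{itemize}
This includes the smooth setting of \cite{N}, where the heat ball misses the cut locus. It also holds on every complete solution with Ricci curvature bounded below, as long as $\hat E_{r_0}$ stays away from $\tau=T$ \cite[\S2]{Ye}.

We speak of $\hat J(r)$ whenever its definition makes sense. That is, $\partial\hat E_r$ has locally finite area, and almost all of its points lie off the cut locus and are not critical for $\hat K$. We call such $r$ \emph{regular}. Every smooth heat sphere on which $\tilde\nabla\hat K\ne0$ has a regular radius, and we shall see that almost every $r$ is regular.

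\begin{theorem}[Ni]\label{main}
Assume {\rm(H)} in parts {\rm(i)} and {\rm(ii)}.

{\rm(i)} We have $\hat J(r)\le\hat I(a,r)$. The quantity $\hat J(r)$ is non-increasing in $r$, and $\hat I(a,r)$ is non-increasing in both $r$ and $a$.

{\rm(ii)} If $\hat J(r_1)=\hat J(r_2)$ with $r_1<r_2$, then on the shell $A(r_1,r_2)=\{r_1^n<1/\hat K<r_2^n\}$ the function $\ell$ is smooth and
\begin{equation}\label{sol}
S:=\Ric+\nabla^2\ell-\frac{g}{2\tau}=0 .
\end{equation}
If $\hat I(a,r_1)=\hat I(a,r_2)$ with $a<r_1<r_2$, the same holds on $A(a,r_2)$.

{\rm(iii)} On a gradient shrinking soliton with terminating time $t_0$, we have $\hat J(r)=\hat I(a,r)=\theta(\tau)$ for all $0\le a<r$ and $\tau>0$.
\end{theorem}

The shell $A(r_1,r_2)$ is $\hat E_{r_2}\setminus\hat E_{r_1}$ without its outer level set. When that level set is a smooth heat sphere, as in \cite{N}, equation \eqref{sol} extends to it by continuity.

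The proof in \cite{N} starts from a spherical mean value theorem, obtained from the space-time divergence theorem and a limit at the vertex. It then inserts Perelman's differential inequality for $\hat K$, and uses the divergence theorem again to reach the form \eqref{def}. The equality case comes from the pointwise entropy formula \cite[Proposition 9.1]{P}. The monotonicity of $\hat I(0,r)$ had been proved in \cite{EKNT}, for Lipschitz $\ell$, by integrating by parts against smoothed cut-off functions. Yokota \cite{Yo} gives a version of that argument.

Our proof rests on the observation that $\cQ$ is the derivative of $-\log\hat K$ along $\cL$-geodesics. Hence $\hat J(r)$ counts, with signs, the crossings of the heat sphere by these geodesics, each crossing weighted by Perelman's reduced volume element $m$. A geodesic starts inside the heat ball, so it contributes
\[
m(\text{exit})-m(\text{re-entry})+m(\text{next exit})-\cdots .
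\]
This is the amount by which the non-increasing function $m$ drops while the geodesic is outside the ball, and a larger ball has a smaller outside.

Working one geodesic at a time is the method of Bishop--Gromov and of \cite[\S7]{P}; we do not know of an earlier use of it for \eqref{def}. The monotonicity of $m$ is Perelman's. We prove it in Section 2 from one Bochner identity, which also gives the equality case, so neither his second variation estimate nor his entropy formula is needed. That identity is not new: it is the pointwise form of computations of Topping \cite{T} and Lott \cite{Lo}. Part (i) is proved in Section 3, and parts (ii) and (iii) in Section 4.

\section{The reduced volume element along $\cL$-geodesics}

We first recall the $\cL$-exponential coordinates. For $v\in T_{x_0}M$, let $\gamma_v$ be the $\cL$-geodesic from $x_0$ with $\sqrt\tau\,\gamma_v'\to v$ as $\tau\to0$. Consider the pairs $(v,\tau)$ for which $\gamma_v|_{[0,\tau]}$ exists and is minimizing. The interior of this set has the form $\mathcal D=\{0<\tau<\tau_v\}$; vectors with $\tau_v=0$, if any, are ignored. We use the following two standard facts, which involve no comparison estimate. See \cite[\S7]{P}, \cite[\S2]{Ye}, and \cite[Chapter 6]{MT} for flows which need not be complete.

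\begin{itemize}
\item[(a)] The map $(v,\tau)\mapsto(\gamma_v(\tau),\tau)$ is a diffeomorphism of $\mathcal D$ onto an open set $\Omega$, whose complement is the cut locus. On $\Omega$ the function $\ell$ is smooth, $\nabla\ell=\gamma_v'$, and
\begin{equation}\label{HJ}
2\ell_\tau+|\nabla\ell|^2=R-\frac\ell\tau .
\end{equation}
\item[(b)] Write $d\mu=\mathcal J(v,\tau)\,dv$. For fixed $v$, we have $\ell\to|v|^2$ and $\tau^{-n/2}\mathcal J\to2^n$ as $\tau\to0$.
\end{itemize}

We regard functions on $\Omega$ also as functions of $(v,\tau)$. Differentiation in $\tau$ with $v$ fixed is the space-time vector field $D=\partial_\tau+\nabla\ell$. Put $m=\hat K\mathcal J$, so that
\begin{equation}\label{vol}
\hat K\,d\mu\,d\tau=m\,dv\,d\tau .
\end{equation}
We write $m_v(\tau)=m(v,\tau)$, and set $m_v(\tau_v)=0$: a geodesic loses all of its remaining weight when it ends.

\begin{lemma}\label{bochner}
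On $\Omega$, the function $h=D\log m$ satisfies
\begin{equation}\label{riccati}
D(\tau^{3/2}h)=-\tau^{3/2}|S|^2 .
\end{equation}
Each $m_v$ is non-increasing on $(0,\tau_v]$, and $m_v\le\pi^{-n/2}e^{-|v|^2}$.
\end{lemma}

\begin{proof}
Since $\partial_\tau d\mu=R\,d\mu$, we have $D\log\mathcal J=R+\Delta\ell$. By \eqref{HJ}, $2D\ell=R+|\nabla\ell|^2-\ell/\tau$. Hence
\[
h=\Delta\ell+\frac{R-|\nabla\ell|^2}2+\frac{\ell-n}{2\tau}.
\]
We differentiate the three terms. For the first, take the Laplacian of \eqref{HJ} and use Bochner's formula, together with $\partial_\tau\Delta\ell=\Delta\ell_\tau-2\langle\Ric,\nabla^2\ell\rangle$ and $R_\tau=-\Delta R-2|\Ric|^2$. For the second, take the gradient of \eqref{HJ}. The results are
\begin{align*}
D\Delta\ell&=-|\Ric+\nabla^2\ell|^2-\frac{R_\tau}2-\Ric(\nabla\ell,\nabla\ell)-\frac{\Delta\ell}{2\tau},\\
D\,\frac{R-|\nabla\ell|^2}2&=\frac{R_\tau}2+\Ric(\nabla\ell,\nabla\ell)+\frac{|\nabla\ell|^2}{2\tau},\\
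D\,\frac{\ell-n}{2\tau}&=\frac{R+|\nabla\ell|^2}{4\tau}-\frac{3\ell-2n}{4\tau^2}.
\end{align*}
Adding them gives
\[
Dh+\frac{3h}{2\tau}=-|\Ric+\nabla^2\ell|^2+\frac{R+\Delta\ell}\tau-\frac n{4\tau^2}=-|S|^2,
\]
which is \eqref{riccati}.

By (b), $m_v(0+)=\pi^{-n/2}e^{-|v|^2}>0$. If $h$ were positive at some point of $\gamma_v$, then \eqref{riccati} would give $h\ge c\,\tau^{-3/2}$, with $c>0$, at all smaller $\tau$. This would force $m_v(0+)=0$. So $h\le0$.
\end{proof}

\section{Monotonicity formulae for heat spheres and heat balls}

Put $u=1/\hat K$, so that $\hat E_r=\{u\le r^n\}$. Since $\nabla\log u=\nabla\ell$,
\begin{equation}\label{Q}
\cQ=D\log u .
\end{equation}
By (b), $u\to0$ along each $\gamma_v$ as $\tau\to0$, so each geodesic starts inside every heat ball. Call a component $(\alpha,\beta)$ of the open set $\{\tau\in(0,\tau_v):u(v,\tau)>r^n\}$ an \emph{$r$-excursion} of $\gamma_v$. The weight lost by $\gamma_v$ outside $\hat E_r$ is
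\[
j_v(r)=\sum_{r\text{-excursions }(\alpha,\beta)}\big(m_v(\alpha)-m_v(\beta)\big).
\]
Let $\hat J_\e(r)$ be the part of the integral $\hat J(r)$ over $\{\tau>\e\}$.

\begin{proposition}\label{cross}
For every regular $r$, we have $|\hat J_\e(r)|\le1$ and
\begin{equation}\label{key}
\hat J(r)=\int_{T_{x_0}M}j_v(r)\,dv .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of points of $\partial\hat E_r\cap\Omega$ at which $\tilde\nabla u\ne0$. It is a smooth hypersurface which carries all the area of $\partial\hat E_r$, and its outer unit normal is $N=\tilde\nabla u/|\tilde\nabla u|$. By \eqref{Q}, $\hat J(r)$ is the integral of $\hat K\langle D,N\rangle\,d\tilde A$ over $\Sigma$. By (H), this integral converges absolutely on $\{\tau>\e\}$. Contracting \eqref{vol} with $D$ gives
\begin{equation}\label{flux}
\hat K\langle D,N\rangle\,d\tilde A=\sgn(Du)\,m\,|dv|\quad\text{on }\Sigma,
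\end{equation}
where $|dv|$ is the Euclidean volume element pulled back by the projection $(v,\tau)\mapsto v$. The area formula \cite[\S3.3]{EG} for this projection yields
\[
\hat J_\e(r)=\int_{T_{x_0}M}\ \sum_{\tau>\e,\ (v,\tau)\in\Sigma}\sgn(Du)\,m_v(\tau)\,dv,
\]
and the sum converges absolutely for almost every $v$.

Discard the $v$ for which $\gamma_v|_{(0,\tau_v)}$ is tangent to $\Sigma$ or meets $\partial\hat E_r\setminus\Sigma$. The former are critical values of the projection on $\Sigma$, and the latter lie in the projection of a set of zero area. Both sets are null.

Each remaining geodesic crosses $\partial\hat E_r$ transversally at isolated times, alternately outward and inward. These times are exactly the endpoints, other than $\tau_v$, of its $r$-excursions. So the sum equals $j_v(r)$ once $\e$ is smaller than the first crossing time. For every $\e$ it is an alternating sum of non-increasing terms, and so its absolute value is at most $\pi^{-n/2}e^{-|v|^2}$. This bound has integral $1$, and \eqref{key} follows by dominated convergence.
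\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
If $r_1<r_2$, every $r_2$-excursion lies in an $r_1$-excursion. As $m_v$ is non-increasing, $j_v(r_2)\le j_v(r_1)$. By \eqref{key}, $\hat J(r_2)\le\hat J(r_1)$.

Now apply the coarea formula \cite[\S3.4]{EG} to the locally Lipschitz function $u$. It shows that almost every level set has locally finite area, and meets the cut locus and the critical set in zero area. Thus almost every radius is regular. Since $\cQ=0$ where $\tilde\nabla u=0$, the same formula gives
\[
\int_{(\hat E_r\setminus\hat E_a)\cap\{\tau>\e\}}\cQ\,d\mu\,d\tau=\int_{a^n}^{r^n}\hat J_\e(s^{1/n})\,ds .
\]
Letting $\e\to0$ and using $|\hat J_\e|\le1$, we obtain
\begin{equation}\label{mean}
\hat I(a,r)=\frac1{r^n-a^n}\int_{a^n}^{r^n}\hat J(s^{1/n})\,ds .
\end{equation}
The mean of a non-increasing function over an interval is at least its value at the right endpoint, and is non-increasing in each endpoint. This proves (i).
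\end{proof}

\section{Rigidity and shrinking solitons}

By \eqref{key}, equality in the monotonicity formula says that no weight is lost in the shell. On a soliton, no weight is lost at all.

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Suppose that $\hat J(r_1)=\hat J(r_2)$, and write $A=A(r_1,r_2)$. Then $j_v(r_1)=j_v(r_2)$ for almost every $v$. For such $v$, let $(\alpha,\beta)\subset(0,\tau_v)$ be a maximal interval during which $\gamma_v$ lies in $A$. It is contained in an $r_1$-excursion and is disjoint from all $r_2$-excursions, so
\begin{equation}\label{noloss}
0\le m_v(\alpha)-m_v(\beta)\le j_v(r_1)-j_v(r_2)=0 .
\end{equation}
Hence $h=0$ on $A\cap\Omega$, almost everywhere and then by continuity everywhere. By \eqref{riccati}, $S=0$ on $A\cap\Omega$. In the smooth setting $A\subset\Omega$, and we are done.

If $A$ meets the cut locus, note that \eqref{noloss} also gives $m_v(\beta)>0$, and so $\beta<\tau_v$. Thus $\gamma_v$ is outside $A$ at both ends of each such interval, and $m_v$ is constant in between. For $\varphi\in C_c^\infty(A)$ it follows that
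\[
\int_A\big(\hat K\varphi_\tau-\langle\nabla\hat K,\nabla\varphi\rangle\big)\,d\mu\,d\tau
=\int_{T_{x_0}M}\int_0^{\tau_v}m\,D\varphi\,d\tau\,dv=0 .
\]
So $\hat K$ is a weak solution of $\hat K_\tau-\Delta\hat K+R\hat K=0$ in $A$, and is smooth there by interior parabolic regularity. Since $A\cap\Omega$ is dense in $A$, we get $S=0$ on $A$.

Finally, suppose that $\hat I(a,r_1)=\hat I(a,r_2)$. By \eqref{mean}, the non-increasing function $\hat J(s^{1/n})$ has the same mean on $(a^n,r_1^n)$ as on $(r_1^n,r_2^n)$. So $\hat J$ is constant on the regular radii in $(a,r_2)$. Apply the first case to regular radii tending to $a$ and to $r_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(iii)}]
Write the soliton in self-similar form,
\[
g(\tau)=\tau\,\psi_\tau^*g_1,\qquad f=f_1\circ\psi_\tau\qquad(\tau>0).
\]
Here $\Ric+\nabla^2f_1=\frac12g_1$ on $(M,g_1)$, the potential is normalized by $R+|\nabla f_1|^2=f_1$, and the diffeomorphisms $\psi_\tau$ are generated by $-\tau^{-1}\nabla f_1$, with $\psi_1=\mathrm{id}$.

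The reduced distance from the terminating time is $\ell=f$, as in \cite{CHI} and \cite[\S5]{N}. We recall the reason. From $f_\tau=-|\nabla f|^2$ and $f=\tau(R+|\nabla f|^2)$ we get, along any path,
\[
\frac d{d\tau}\big(2\sqrt\tau f\big)=\sqrt\tau\,(R+|\gamma'|^2)-\sqrt\tau\,|\gamma'-\nabla f|^2 .
\]
Consider the paths which issue from the singularity, in the sense that $\sqrt\tau f\to0$ along them as $\tau\to0$. (On a compact soliton this is no restriction.) Among those ending at a given point, the least $\cL$-length is $2\sqrt\tau f$. It is attained by one of the curves $\gamma_p(\tau)=\psi_\tau^{-1}(p)$, $p\in M$, since these satisfy $\gamma_p'=\nabla f$ and $f=f_1(p)$.

Use $(p,\tau)$ as global coordinates in place of $(v,\tau)$. Again $D$ is differentiation along the curves, and
\[
u=(4\pi\tau)^{n/2}e^{f_1(p)},\qquad
\hat K\,d\mu=(4\pi)^{-n/2}e^{-f_1(p)}\,d\mu_{g_1}(p).
\]
So each $\gamma_p$ crosses each heat sphere exactly once, transversally and outward, and its weight does not depend on $\tau$. By \eqref{flux},
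\[
\hat J(r)=\int_M(4\pi)^{-n/2}e^{-f_1}\,d\mu_{g_1}=\theta(\tau).
\]
Since $\cQ=D\log u=n/(2\tau)$ is positive, the coarea formula gives \eqref{mean} with no compactness assumption. Hence $\hat I(a,r)=\theta(\tau)$ as well.
\end{proof}

\section{Further discussions}

Formula \eqref{key} also explains the theorem of Yokota \cite{Yo} that, on a complete ancient solution with bounded curvature, the local and the global quantities have the same limit. On such a solution $R\ge0$, so $u\ge(4\pi\tau)^{n/2}$, and every $\gamma_v$ exists for all $\tau$. If $\tau_v<\infty$, then $u$ is bounded on $(0,\tau_v)$ and $j_v(r)=0$ for large $r$. If $\tau_v=\infty$, then the last $r$-excursion is unbounded and the first one starts arbitrarily late as $r\to\infty$. So $j_v(r)\to\lim_{\tau\to\infty}m_v(\tau)$. By dominated convergence, $\hat J(r)$, and with it $\hat I(0,r)$, tends to
\[
\int_{\{\tau_v=\infty\}}\lim_{\tau\to\infty}m_v(\tau)\,dv=\lim_{\tau\to\infty}\theta(\tau).
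\]

\end{document}
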